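\documentclass[prb,aps,amsmath,amssymb]{revtex4}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{How a Conservation Law Protects Nambu-Goldstone Waves at Finite Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-loop analysis by Kita indicates that the infrared singularities of a three-dimensional ordered phase at finite temperature destroy Nambu-Goldstone dispersion relations with integer exponents.
We treat this problem nonperturbatively for short-range isotropic magnets, using the exact Hamiltonian dynamics at fixed temperature with neither noise nor an ergodic hypothesis.
For quantum and classical Heisenberg ferromagnets, a static stiffness condition implies that a weak spin wave propagates without damping for arbitrarily many periods in the long-wavelength limit.
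Its frequency is the magnetization divided by the static susceptibility, and is of order $k^2$.
We prove the condition for classical spins with an exponentially decaying exchange at every temperature in the ordered phase; for quantum spins it remains an assumption.
For classical rotors with the same exchange, we construct undamped waves with frequency of order $k$ at fixed low temperature.
In both cases the amplitude is small but is held fixed as $k\to0$.
\end{abstract}

\maketitle

\section{Introduction}

A phase that breaks a continuous symmetry supports gapless Nambu-Goldstone (NG) modes.\cite{GSW}
Spin-wave theory gives $E_k\propto k^2$ for isotropic ferromagnets and $E_k\propto k$ for antiferromagnets.
The persistence of these laws at $T>0$, with a damping rate much smaller than $E_k$, has been derived from perturbation theory\cite{Harris} and from hydrodynamics,\cite{HH} where local equilibrium is postulated.

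The same phases are infrared singular, however.
Their transverse and longitudinal susceptibilities grow as $k^{-2}$ and $k^{d-4}$ in $2<d<4$ dimensions.\cite{MW,PP}
Kita\cite{Kita} pointed out a dynamical consequence: if a sharp dispersion relation is assumed, the imaginary part of the transverse bubble on that curve contains $T\int d^dq/q^3$, which diverges for $d\le3$.
He inferred that a well-defined dispersion relation with an integer exponent does not survive, allowing for exceptions protected by conservation laws.
The divergence comes from the classical part $T/E$ of the Bose function, so it occurs for classical spins as well.
A divergent one-loop term, though, does not tell us what the exact dynamics does.

Here we determine the exact long-wavelength motion of a monochromatic NG wave in isotropic magnets in $d=3$.
We find that the wave is undamped and that the exponents $2$ and $1$ are unchanged.
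The mechanism is as follows.
The wave carries a definite amount of the conserved spin component.
Since the length of the order parameter is rigid, the wave can hand this spin only to other long waves.
The free energy released in doing so is quadratic in the deviation from the original wave, so a deviation that starts from zero stays zero.

Earlier exact results do not reach this conclusion.
Sum rules\cite{Wagner} bound the relative linewidth only by a constant.
The theorem of Narnhofer, Requardt, and Thirring\cite{NRT} concerns strictly sharp lines at fixed $k$.
The relative-entropy method,\cite{Yau} on which we build, usually needs added noise to establish local equilibrium.\cite{OVY}
Recent work treats phonon damping perturbatively,\cite{DP} low-energy wave packets in one dimension,\cite{KNPP} and the statics of the quantum ferromagnet.\cite{OA1,OA2}
That magnon-number conservation stabilizes a precessing state of minimal energy is familiar from magnon condensation.\cite{BV}
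A helix is in general an unstable saddle,\cite{RN} however, so a dynamical estimate is needed.

Section II derives the absence of damping in ferromagnets from a static condition.
Section III proves that condition for classical spins and then treats rotors.
Section IV summarizes the results and their limits.
We set $\hbar=k_{\rm B}=1$.

\section{Nonperturbative Estimate of Damping}

\subsection{Setting and statement}

Consider a periodic cubic lattice of even side $L$ and volume $V=L^3$, with
\begin{align}
H=-\frac12\sum_x\sum_{r\in\mathbb Z^3\setminus0}J(r)\,S_x\cdot S_{x+r}.
\end{align}
The exchange $J\ge0$ has cubic symmetry and $\kappa\equiv\frac16\sum_rJ(r)r^2<\infty$.
The spins are quantum spins with $S_x^2=\sigma^2\equiv S(S+1)$, or classical unit vectors ($\sigma=1$) obeying $\dot S_x=-S_x\times\partial H/\partial S_x$.
We fix $T>0$.
Let $P(B)$ be minus the free energy per site in a uniform field $B$ for $L=\infty$, and suppose that the spontaneous magnetization $M\equiv P'(0+)$ is positive.

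For vector fields $f(u)$ on the unit torus, $(\cdot,\cdot)$ and $\|\cdot\|$ denote the $L^2$ product and norm, $|f|_\infty$ is the maximum of $|f|$, and $\|f\|_*^2\equiv\|f\|^2+\|\nabla f\|^2$.
Define
\begin{align}
(f,m)\equiv\frac1V\sum_xf(x/L)\cdot S_x,\qquad
m_n\equiv\frac1V\sum_xe^{-ik\cdot x}S_x,\qquad
m^\Lambda(u)\equiv\sum_{|n|\le\Lambda}m_ne^{2\pi in\cdot u},
\end{align}
where $n\in\mathbb Z^3$ and $k=2\pi n/L$.
We also write $q=2\pi|n|$.
The unit vector along the $z$ axis is $e$, and $\perp$ denotes components transverse to it.

For any state $\rho$ (a density matrix or a probability density), let $L\cF(\rho)\ge0$ be the excess of $\av H-T\times({\rm entropy})$ over its equilibrium value.
For a field $b(u)$, let $\rho_b$ and $Z_b$ be the Gibbs state and partition function of $H_b\equiv H-L^{-2}\sum_xb(x/L)\cdot S_x$.
With $p(b)\equiv(T/L)\ln(Z_b/Z_0)$, the variational principle reads
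\begin{align}
s_b(\rho)\equiv\cF(\rho)-\av{(b,m)}+p(b)\ge0,\qquad s_b(\rho_b)=0.
\label{sb}
\end{align}
We denote by $D_b$ the derivative with respect to $\tau\equiv t/L^2$ under $H_b$.
The symbol $o(1)$ refers to $L\to\infty$ with all other parameters fixed.
Constants $C$ are independent of $L$, $\Lambda$, and the amplitude $\epsilon$ introduced below, whereas $C_\Lambda$ may depend on $\Lambda$.

Our {\it stiffness condition} is that there are $c_1,c_2>0$ such that, for each $\Lambda>0$ and uniformly in $\rho$,
\begin{subequations}
\label{R}
\begin{align}
\cF(\rho)&\ge\tfrac12c_1\|\nabla\av{m^\Lambda}\|^2-o(1),
\label{R1}\\
\cF(\rho)&\ge c_2\Lambda^2\bigl(M^2-\av{\|m^\Lambda\|^2}\bigr)-o(1).
\label{R2}
\end{align}
\end{subequations}
It is purely static.
It says that a texture costs at least a fixed multiple of the gradient energy of a field of length $M$.

Let $L^2\chi_n$ be the static transverse susceptibility of $\rho_{he}$ at wave vector $k$, where $h>0$ is fixed.
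For $n\ne0$, put $\Omega\equiv M/\chi_n$ and
\begin{align}
g_\tau(u)\equiv\bigl(\cos(2\pi n\cdot u-\Omega\tau),\,\sin(2\pi n\cdot u-\Omega\tau),\,0\bigr),\qquad
m_*\equiv Me+\epsilon\chi_ng_\tau.
\label{wave}
\end{align}
We prepare the system in equilibrium with the field $b=he+\epsilon g_0$, switch off $\epsilon g_0$ at $\tau=0$, and let it evolve under $H_{he}$.

\medskip\noindent
{\bf Theorem 1.} {\it Assume Eq.\ (\ref{R}). For every $n\ne0$, $\Lambda\ge|n|$, and $\tau_0<\infty$,}
\begin{align}
\lim_{\epsilon\to0}\,\limsup_{L\to\infty}\,\sup_{0\le\tau\le\tau_0}\frac{\av{\|m^\Lambda-m_*\|^2}_\tau}{\epsilon^2}=0.
\label{main}
\end{align}
{\it The frequency $E_k\equiv(\Omega-h)/L^2$, measured from the Larmor frequency, satisfies}
\begin{align}
c_1M-o(1)\le E_k/k^2\le\kappa\sigma^2/M+o(1).
\label{disp}
\end{align}

Thus the wave keeps its amplitude and phase for arbitrarily many periods.
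The rest of this section is the proof.

\subsection{Two general estimates}

The first estimate replaces a state by a mixture in which the macroscopic variables do not fluctuate.
Fix finitely many $X_i=(f_i,m)$ with smooth real $f_i$.
For every $\rho$ there is a random state $\rho_j$, with average denoted by $\E$, such that
\begin{align}
\E\,\cF(\rho_j)\le\cF(\rho)+o(1),\qquad
\E\av A_j=\av A+o(1),\qquad
\E\av{X_i}_j\av A_j={\rm Re}\av{X_iA}+o(1),
\label{dec}
\end{align}
uniformly in $\rho$, for $A=X_{i'}$ and $A=D_{he}X_{i'}$.

To see this, take a smooth real $\varphi$ supported in $(-1,1)$ with $\sum_{j\in\mathbb Z}\varphi(y-j)^2=1$, and set $\delta=L^{-3/2}$.
Measure the $X_i$ one after another with the Kraus operators $\varphi(X_i/\delta-y-j)$, where $y$ is uniform in $[0,1)$, and let $\rho_j$ be the state conditioned on all offsets and outcomes.
A measurement without conditioning does not lower the entropy, and conditioning on $O(1/\delta)$ outcomes lowers it on average by $O(\ln L)$.
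On average, one measurement conjugates an operator $Q$ by $e^{i\theta X_i/\delta}$, where $\theta$ has the even density $|\hat\varphi(\theta)|^2$.
It therefore changes $Q$ by at most $C\delta^{-2}\|[X_i,[X_i,Q]]\|$.

Each commutator with $X_i$ gives a factor $O(1/V)$, and $\|A\|=O(L)$ because the exchange conserves spin.
Hence $H$ changes by $O(1)$, $A$ and $X_iA$ by $O(L^{-2})$, and $(X_i-{\rm const})^2$ by $O(L^{-3})$.
The first two relations follow.
Just after its measurement, $X_i$ lies within $\delta$ of the outcome, so its final variance is $O(L^{-3})$ on average.
The Schwarz inequality gives the third relation with error $O(L^{-1/2})$.
For classical spins one multiplies the density by $\varphi^2$, and there is no disturbance.

The second estimate bounds the spin current by the available free energy.
For every state, every $b$ with $|b|_\infty\le2h$, and every real trigonometric polynomial $\alpha$ of degree below $L/2$,
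\begin{align}
\av{D_b(\alpha,m)}^2\le C\,s_b(\rho)\,\|\alpha\|_*^2.
\label{bloch}
\end{align}
The proof is Bloch's argument.\cite{Bohm}
By linearity we may take $\alpha$ parallel to one Cartesian axis.
Rotate each spin by the angle $\theta\alpha(x/L)$ about that axis.
The entropy is unchanged, and $ds_b/d\theta=\pm\av{D_b(\alpha,m)}$ at $\theta=0$.
The exchange energy depends only on differences of the angles, so $|d^2s_b/d\theta^2|\le C\|\alpha\|_*^2$ for all $\theta$.
Since $s_b\ge0$ for all $\theta$, Eq.\ (\ref{bloch}) follows.

\subsection{Static estimates}

{\it Length of the magnetization.}
States with bounded $\cF$ satisfy
\begin{align}
\av{(f,m)}\le M\!\int\!|f|\,du+o(1),\qquad \av{\|m^\Lambda\|^2}\le M^2+o(1).
\label{len}
\end{align}
For the first bound, apply the variational principle with the unscaled field $\eta f(x/L)$.
Cutting the lattice into large blocks gives $\eta\av{(f,m)}\le\int[P(\eta|f|)-P(0)]du+o(1)$, and we let $\eta\to0$.
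The error is uniform on bounded finite-dimensional sets of $f$.
The choice $f=\av{m^\Lambda}$ gives $\|\av{m^\Lambda}\|\le M+o(1)$.
Applying this to the states $\rho_j$, among which large values of $\cF$ have small probability, gives the second bound.

Next,
\begin{align}
p(he)=hM+o(1)\qquad\mbox{for each }h>0.
\label{ph}
\end{align}
The upper bound follows from Eq.\ (\ref{len}).
For the lower bound, apply Eq.\ (\ref{R2}) with $\Lambda=1/2$ to the zero-field Gibbs state and decompose that state.
By Eqs.\ (\ref{dec}) and (\ref{len}), some $\rho_j$ has $\cF=o(1)$ and $|\av{m_0}_j|=M+o(1)$.
Rotate it so that $\av{m_0}_j$ points along $e$, and insert it in Eq.\ (\ref{sb}).

Write $z\equiv\av{(e,m)}$ and $G\equiv s_{he}$.
Equation (\ref{ph}) and $s_{2he}\ge0$ give, for all states,
\begin{align}
G=\cF+h(M-z)+o(1),\qquad\cF\le2G+o(1).
\label{G}
\end{align}

{\it Linearity of the static response.}
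We use the following Lee-Yang theorem.\cite{Asano,SF,Dunlop,FR}
For quantum or classical Heisenberg spins with $J\ge0$, the partition function does not vanish if the complex field at every site satisfies ${\rm Re}\,B^z>|B^x|+|B^y|$.

For a real transverse $g$ with $|g|_\infty=1$, the function $p(he+wg)-p(he)$ is therefore analytic in $|w|<h/2$.
It is even, and its real part is at most $\sigma|w|$.
The Borel-Carath\'eodory inequality bounds its Taylor coefficients uniformly in $L$.
Thus, for transverse $g$ with $|g|_\infty\le h/4$,
\begin{align}
p(he+g)=p(he)+\tfrac12(g,\chi g)+O(|g|_\infty^4/h^3),
\label{LY}
\end{align}
and the expansion may be differentiated.
By translation, axial, and inversion symmetry, $\chi$ multiplies mode $n$ by $\chi_n\le C/h$.

In the initial state we thereby obtain
\begin{align}
a\equiv\av{(g_0,m)}=\epsilon\chi_n+O(\epsilon^3),\qquad
G=\tfrac12\epsilon^2\chi_n+O(\epsilon^4),\qquad
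2M(M-z)\ge a^2-o(1).
\label{init}
\end{align}
The last relation holds because Eq.\ (\ref{len}) with $f=ze+ag_0$ gives $z^2+a^2\le M^2+o(1)$.

For every fixed $n$, including $n=0$, we now have
\begin{align}
c_1q^2-o(1)\le\chi_n^{-1}-h/M\le\kappa\sigma^2q^2/M^2+o(1).
\label{chi}
\end{align}
The upper bound is the Bogoliubov inequality\cite{MW,Mermin} $\chi_n\ge z^2/(\kappa\sigma^2q^2+hz)$ in $\rho_{he}$, where $z\to M$ by Eq.\ (\ref{ph}) and convexity.
For the lower bound, Eqs.\ (\ref{R1}), (\ref{G}), and (\ref{init}) give $G\ge\frac12(c_1q^2+h/M)a^2-o(1)$, and we let $L\to\infty$ and then $\epsilon\to0$.
This proves Eq.\ (\ref{disp}).

{\it Cost of a deviation.}
Let $b=he+\epsilon g_\tau$, $\Lambda\ge|n|$, and $\alpha\equiv\av{m^\Lambda}-m_*$.
For $\epsilon$ small depending on $\Lambda$, every state satisfies
\begin{align}
\|\alpha\|_*^2\le C\,s_b(\rho)+C_\Lambda\epsilon^4+o(1).
\label{coer}
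\end{align}
It is essential that $C$ does not depend on $\Lambda$.

We first show that $\|\av{m^\Lambda}-Me\|_*^2\le C_0G+o(1)$, with $C_0$ independent of $\Lambda$.
The nonzero modes are covered by Eqs.\ (\ref{R1}) and (\ref{G}).
For the zero mode, use
\begin{align*}
|\av{m_0}-Me|^2=|\av{m_0}|^2-M^2+2M(M-z).
\end{align*}
Here $h(M-z)\le G+o(1)$.
Moreover, $h(|\av{m_0}|-M)\le\cF+o(1)$, by Eq.\ (\ref{sb}) for a uniform field along $\av{m_0}$.

Now $s_b=G-\epsilon\av{(g_\tau,m)}+p(b)-p(he)$, and $p(b)\ge p(he)$ by convexity and evenness.
If $G\ge4C_0\epsilon^2$, then $s_b\ge G/2-o(1)$ and $\|\alpha\|_*^2\le CG+o(1)$, which gives Eq.\ (\ref{coer}).

If $G<4C_0\epsilon^2$, the field $g'\equiv\chi^{-1}\av{m^\Lambda}_\perp$ satisfies $|g'|_\infty\le C_\Lambda\epsilon$.
Using $s_{he+g'}\ge0$ and Eq.\ (\ref{LY}), and completing the square, we find
\begin{align*}
s_b\ge\tfrac12(\alpha_\perp,\chi^{-1}\alpha_\perp)-C_\Lambda\epsilon^4.
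\end{align*}
By Eq.\ (\ref{chi}), this controls $\|\alpha_\perp\|_*^2$.
Finally, apply Eq.\ (\ref{len}) to $f=[1+\cos(2\pi n'\cdot u+\theta)]e$.
It shows that every Fourier coefficient of $\alpha^z$ is at most $|M-z|+o(1)\le C\epsilon^2+o(1)$ in modulus.
Hence $\|\alpha^z\|_*^2\le C_\Lambda\epsilon^4+o(1)$, and Eq.\ (\ref{coer}) is proved.

\subsection{Time evolution}

Let $W(\tau)\equiv\av{\|m^\Lambda-m_*\|^2}_\tau$, and let $s(\tau)$ be the value of $s_b$ in the evolved state for $b=he+\epsilon g_\tau$.
Energy, entropy, and $z$ are conserved, so $G$ is conserved too.
Equations (\ref{LY}) and (\ref{init}) then give
\begin{align*}
s=\epsilon^2\chi_n-\epsilon\av{(g_\tau,m)}_\tau+O(\epsilon^4).
\end{align*}
Expanding the square in $W$ and using this relation, we obtain
\begin{align*}
W=2\chi_ns+\bigl[2M(M-z)-\epsilon^2\chi_n^2\bigr]-\bigl[M^2-\av{\|m^\Lambda\|^2}_\tau\bigr]+O(\epsilon^4).
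\end{align*}
The first bracket is at least $-C\epsilon^4-o(1)$, by Eq.\ (\ref{init}) and the conservation of $z$.
The second is at most $C\epsilon^2/\Lambda^2+o(1)$, by Eqs.\ (\ref{R2}) and (\ref{G}).
Therefore
\begin{align}
s\le CW+C\epsilon^2/\Lambda^2+C\epsilon^4+o(1).
\label{sW}
\end{align}
This is the protection described in the Introduction.

It remains to bound the growth of $W$.
The choice $\Omega=M/\chi_n$ gives $\partial_\tau m_*=-\epsilon\,m_*\times g_\tau$, whereas the equation of motion gives $D_{he}(f,m)=D_b(f,m)-\epsilon(g_\tau\times f,m)$.
Apply Eq.\ (\ref{dec}) to the state at time $\tau$, with the $f_i$ an orthonormal real basis of the modes up to $\Lambda$.
In terms of the numerical fields $\alpha_j\equiv\av{m^\Lambda}_j-m_*$,
\begin{align}
\frac{dW}{d\tau}=2\,\E\Bigl[\av{D_b(\alpha_j,m)}_j-\epsilon\bigl(g_\tau\times\alpha_j,\av{m^{2\Lambda}}_j-m_*\bigr)\Bigr]+o(1).
\end{align}
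We estimate the first term by Eqs.\ (\ref{bloch}) and (\ref{coer}), and the second by Eq.\ (\ref{coer}) with cutoffs $\Lambda$ and $2\Lambda$.
Since $\E s_b(\rho_j)\le s+o(1)$,
\begin{align}
dW/d\tau\le Cs+C_\Lambda\epsilon^4+o(1).
\label{dW}
\end{align}
Likewise, $s(0)=0$ gives $W(0)=\E\|\alpha_j\|^2+o(1)\le C_\Lambda\epsilon^4+o(1)$.
All errors are uniform in $\tau$, so Eqs.\ (\ref{sW}) and (\ref{dW}) and Gronwall's inequality yield
\begin{align*}
W(\tau)\le e^{C\tau}\bigl[C\epsilon^2/\Lambda^2+C_\Lambda\epsilon^4+o(1)\bigr].
\end{align*}
The upper limit of the ratio in Eq.\ (\ref{main}) is thus at most $Ce^{C\tau_0}/\Lambda^2$.
It is also nondecreasing in $\Lambda$, so it vanishes.
This completes the proof of Theorem 1.

\section{Detailed Treatment of Classical Models}

We now take classical unit spins with the short-range exchange
\begin{align}
J(r)=J_1\delta_{|r|,1}+J_2\,\zeta^{|r_1|+|r_2|+|r_3|},\qquad J_1\ge0,\quad J_2>0,\quad0<\zeta<1.
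\label{J}
\end{align}
The coefficient $J_2$ may be arbitrarily small.

\subsection{Stiffness of the ferromagnet}

\noindent
{\bf Theorem 2.} {\it For the exchange (\ref{J}), Eq.\ (\ref{R}) holds with $c_1=\kappa$ at every $T>0$ with $M>0$. Hence Eq.\ (\ref{main}) holds throughout the ordered phase, with $\kappa M-o(1)\le E_k/k^2\le\kappa/M+o(1)$.}
\medskip

The interaction is reflection positive about planes between sites.
Indeed, the periodized exponential factorizes.
Its factor across the plane is proportional to $\zeta^{x+y-1}+\zeta^{L+1-x-y}$, a sum of positive rank-one kernels, and its other factors are positive definite.
Gaussian domination\cite{FSS,FILS} therefore holds: in the zero-field Gibbs state,
\begin{align}
\av{e^{\sum_xB_x\cdot S_x/T}}\le e^{B\cdot\cK^{-1}B/2T}\quad\mbox{if }\sum_xB_x=0,\qquad
\cK(k)\equiv\sum_rJ(r)(1-\cos k\cdot r).
\label{GD}
\end{align}
Its standard consequence $M^2\ge1-3T\int d^3k/[(2\pi)^3\cK(k)]$ shows that $M\to1$ as $T\to0$.

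The relative entropy of $\rho$ with respect to that Gibbs state is $L\cF/T$.
The entropy inequality and optimization over $B$ give
\begin{align}
\cF(\rho)\ge\tfrac12L^2\sum_n\cK(k)\,|\av{m_n}|^2,
\label{GD2}
\end{align}
which contains Eq.\ (\ref{R1}) with $c_1=\kappa$.

For Eq.\ (\ref{R2}), choose $c_0>0$ so that $\mu\equiv c_0\Lambda^2/L^2\le\cK(k)/2$ for all $|n|>\Lambda$ in the Brillouin zone.
Let ${\cal A}$ be the set of these modes with $|k|\le k_0$.
Average Eq.\ (\ref{GD}) over a Gaussian $B$ with variance $\mu T$ in each mode of ${\cal A}$.
The result is
\begin{align*}
\Bigl\langle\exp\Bigl(\frac{\mu V}{2T}\sum_{\cal A}|m_n|^2\Bigr)\Bigr\rangle\le\prod_{\cal A}\Bigl(1-\frac\mu\cK\Bigr)^{-3/2}\le\exp\Bigl(3\mu\sum_{\cal A}\frac1\cK\Bigr).
\end{align*}
The entropy inequality now gives, for any $\rho$,
\begin{align}
\sum_{\cal A}\av{|m_n|^2}\le\frac{2\cF}{c_0\Lambda^2}+Ck_0.
\label{shell}
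\end{align}

We may assume that $\cF$ is bounded, since Eq.\ (\ref{R2}) is otherwise trivial.
The translation averages of $\rho$ then converge along subsequences to translation-invariant equilibrium states, by upper semicontinuity of the entropy density.
We show below that every ergodic equilibrium state has a magnetization of length $M$.
The limiting structure factor therefore has an atom of weight $M^2$ at $k=0$, so that $\sum_{|k|\le k_0}\av{|m_n|^2}\ge M^2-o(1)$.
Subtracting Eq.\ (\ref{shell}) and letting $k_0\to0$ proves Eq.\ (\ref{R2}).

To determine the length, we adapt the analytic-continuation argument of Ref.\ \onlinecite{OA2}, which is short here because $J(r)>0$ for all $r$.
Let $\bar S_x$ be the mean spin in a cube of side $R$ at $x$, and add $\eta\sum_x(|\bar S_x|^2-yS_x^z)$ to $H$.
For small $\eta>0$ the exchange is still ferromagnetic.
Hence $(T/\eta V)\ln(Z/Z_0)$ is analytic in ${\rm Re}\,y>0$.
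Its real part is at most $|y|$, and its modulus at $y=1$ is at most $2$, so these functions form a normal family.

Let $L\to\infty$, $\eta\to0$, and $R\to\infty$ in turn.
The second limit gives the maximum of $\av{yS^z_0-|\bar S_0|^2}$ over ergodic equilibrium states.\cite{Israel}
In such a state $\av{|\bar S_0|^2}\ge|\av{S_0}|^2$, with equality as $R\to\infty$.
The final limit is therefore
\begin{align*}
\Pi(y)=\sup_\ell\,(y\ell-\ell^2),
\end{align*}
where $\ell$ runs over the magnetization lengths of these states, the largest of which is $M$.
By Vitali's theorem, $\Pi$ is analytic for $y>0$.
It equals $yM-M^2$ for $y\ge2M$, and hence for all $y>0$.
Letting $y\to0$ gives $\inf\ell=M$, which completes the proof.

\subsection{Rotors with a linear dispersion relation}

We next give the unit vectors inertia, $H_{\rm rot}=H+\frac12\sum_x\dot S_x^2$.
This is the lattice nonlinear sigma model used to describe antiferromagnets.
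Its configurational statics is the one just studied.

\medskip\noindent
{\bf Theorem 3.} {\it For the exchange (\ref{J}), suppose that $M^2>1/3$. There are $v_1,v_2>0$, depending only on $J$ and $T$, with the following property. For every $n\ne0$ there are initial states with free energy $O(L)$ above equilibrium, frequencies $v_1|k|\le E_k\le v_2|k|$, and numbers $z$ and $a$, with $a$ bounded away from zero as $L\to\infty$, such that}
\begin{align}
\lim_{L\to\infty}\,\sup_{0\le t\le L\tau_0}\av{\|m^\Lambda-ze-a\,g(t)\|^2}_t=0
\end{align}
{\it for all $\Lambda\ge|n|$ and $\tau_0<\infty$. Here $g(t)$ is the helix of Eq.\ (\ref{wave}) with phase $2\pi n\cdot u-E_kt$.}
\medskip

We set $h=q^2$ and $b=he+\epsilon g(0)$ with a small fixed $\epsilon$.
The symbol $o_\Lambda$ denotes terms that vanish as $L\to\infty$ and then $\Lambda\to\infty$, uniformly for bounded values of the parameter $\gamma\ge0$ below.

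{\it A helix without macroscopic fluctuations.}
Put
\begin{align*}
Y\equiv\frac1V\sum_x|S_{x\perp}|^2-\|m^\Lambda_\perp\|^2\in[0,1].
\end{align*}
Let $\rho^\gamma$ be the Gibbs state of $H_b-L\gamma Y$, and define $p^\gamma(b)$ for it as we defined $p(b)$.
The Lee-Yang theorem does not apply to this Hamiltonian directly.
Following an idea of Ref.\ \onlinecite{OA2}, we imitate the new term by a real transverse Gaussian field $\xi_x$, with variance $2\gamma T/L^2$ in each component of each mode above $\Lambda$.

Consider $H_b-(1-\theta)L\gamma Y-\sqrt\theta\sum_x\xi_x\cdot S_x$ for $0\le\theta\le1$, and let $\E$ now average over $\xi$.
Gaussian integration by parts gives
\begin{align*}
\frac{d}{d\theta}\frac TL\,\E\ln Z=-\gamma\,\E\sum_{|n'|>\Lambda}|\av{m_{n'}}_\perp|^2,\qquad
\frac{\sqrt\theta}{L}\,\E\sum_x\xi_x\cdot\av{S_x}\le2\gamma\theta\,\E\av Y.
\end{align*}
The second relation and comparison with the zero-field Gibbs state give $\E\cF\le|b|_\infty+2\gamma$.
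By Eq.\ (\ref{GD2}), the derivative is then $O(\Lambda^{-2})$.
Hence $p^\gamma=\tilde p+O(\Lambda^{-2})$, where $\tilde p$ is the averaged function at $\theta=1$.

Arbitrary real transverse fields may be added to the fields in the Lee-Yang theorem, since they act as automorphisms of the unit disc in Asano's contraction.\cite{SF,Dunlop}
Thus $\tilde p$ obeys Eq.\ (\ref{LY}), with a susceptibility $\tilde\chi(\gamma)$ at mode $n$, and it has uniformly bounded second derivatives near $b$.
For a bounded $f$ and $w=\pm1/\Lambda$, we obtain in $\rho^\gamma$
\begin{align*}
\frac TL\ln\av{e^{Lw(f,m)/T}}=p^\gamma(b+wf)-p^\gamma(b)\le w\,\partial_f\tilde p(b)+C/\Lambda^2.
\end{align*}
By Chebyshev's inequality, $(f,m)$ lies within $C/\Lambda$ of $\partial_f\tilde p(b)$ with probability $1-o(1)$.

Screw and reflection symmetry force the mean profile to have the form $m_*=ze+ag(0)$, with $z\ge0$.
The modes up to $\sqrt\Lambda$ have total variance at most $C\Lambda^{-1/2}+o(1)$.
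Those between $\sqrt\Lambda$ and $\Lambda$ have weight at most $C/\Lambda+o(1)$, by Eqs.\ (\ref{R2}) and (\ref{len}).
Consequently,
\begin{align}
\av{\|m^\Lambda-m_*\|^2}=o_\Lambda,\qquad z^2+a^2=M^2+o_\Lambda,\qquad a=\epsilon\tilde\chi+O(\epsilon^3)+o_\Lambda.
\label{helix}
\end{align}

{\it Choice of the frequency.}
We seek a zero of the continuous function
\begin{align}
\Delta(\gamma)\equiv\frac\epsilon a-2\gamma-\frac hz=\frac1{\tilde\chi}-2\gamma-\frac hM+O(\epsilon^2)+o_\Lambda.
\end{align}
Apply the Bogoliubov inequality to the random-field model at $\epsilon=0$, including the average over $\xi$ in the Schwarz inequality.
The random field adds $\E\sum_x\xi_x\cdot\av{S_x}/2L\le\gamma\E\av Y\le\gamma(1-M^2)+o_\Lambda$ to its denominator.
Therefore
\begin{align*}
\frac1{\tilde\chi}-2\gamma-\frac hM\le\frac{\kappa q^2-\gamma(3M^2-1)}{M^2}+o_\Lambda.
\end{align*}
This bounds $\tilde\chi$, and hence $a/\epsilon$, from below.
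It also gives $\Delta<0$ at $\gamma=2\kappa q^2/(3M^2-1)$.

On the other hand, $0\le p^\gamma-p\le\gamma$.
For small $\gamma/h$, compare the expansions (\ref{LY}) of $p$ and $\tilde p$ at the field strength $(\gamma h^3)^{1/4}$.
This gives $|\tilde\chi-\chi_n|\le C(\gamma/h^3)^{1/2}+o_\Lambda$.
Together with Eq.\ (\ref{chi}) and $h=q^2$, it yields
\begin{align*}
\frac1{\tilde\chi}-2\gamma-\frac hM\ge\kappa q^2-Cq\sqrt\gamma-2\gamma-o_\Lambda,
\end{align*}
with $C$ independent of $n$.
So $\Delta>0$ when $\gamma/q^2$ is a small constant, and $\Delta$ has a zero between these two values of $\gamma$.
We fix $\gamma$ at this zero and put $E_k\equiv\sqrt{2\gamma}/L$, which satisfies the stated bounds.

{\it Time evolution.}
Draw the configuration from $\rho^\gamma$, and give $\nu_x\equiv\dot S_x-E_kS_x\times e$ the Maxwell distribution at temperature $T$ in the tangent planes.
This state has free energy $O(L)$ above equilibrium.
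At later times, let $\cF$ refer to the distribution of configurations.
Let $LK/T$ be the mean relative entropy of $\nu$, given the configuration, with respect to the Maxwell distribution, so that $K(0)=0$.
Conservation of energy, entropy, and angular momentum about $e$ shows that
\begin{align*}
\cF+K-\gamma\av Y-\gamma\av{\|m_\perp^\Lambda\|^2}
\end{align*}
is constant.
In particular, $\cF$ stays bounded.

Let $b$ and $m_*$ rotate with $g(t)$.
By the variational principle, $\cF-\gamma\av Y-\av{(b,m)}$ never falls below its initial value.
Hence $K(t)\le\av U_t-\av U_0$, where $U\equiv\gamma\|m^\Lambda_\perp\|^2-(b,m)$.
The condition $\Delta=0$ allows us to write
\begin{align*}
U=\gamma\|(m^\Lambda-m_*)_\perp\|^2+\frac h{2z}\bigl(\|m^\Lambda-m_*\|^2-\|m^\Lambda\|^2\bigr)+{\rm const}.
\end{align*}
With $W\equiv\av{\|m^\Lambda-m_*\|^2}_t$, Eqs.\ (\ref{R2}) and (\ref{len}) now give $K\le CW+o_\Lambda$.

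Form $\nu^\Lambda$ from $\nu_x$ as $m^\Lambda$ is formed from $S_x$.
The Maxwell average of $\exp(V\|\nu^\Lambda\|^2/4T)$ is at most $C_\Lambda$, so the entropy inequality gives $L^2\av{\|\nu^\Lambda\|^2}\le4K+o(1)$.
The rigid rotation drops out of $dW/dt$, leaving
\begin{align*}
L\frac{dW}{dt}=2L\av{(m^\Lambda-m_*,\nu^\Lambda)}\le W+4K+o(1)\le CW+o_\Lambda.
\end{align*}
By Eq.\ (\ref{helix}), $W(t)\le e^{Ct/L}o_\Lambda$.
Finally, let the cutoff used in the construction tend to infinity sufficiently slowly with $L$.
Since $W$ bounds the same quantity at any smaller cutoff, Theorem 3 follows.

\section{Concluding Remarks}

We have shown that long NG waves in classical isotropic magnets propagate without damping at fixed $T>0$ in three dimensions, where the one-loop bubble of Ref.\ \onlinecite{Kita} diverges.
The exponents are $2$ for ferromagnets and $1$ for rotors.
The protection by a conservation law, left there as a possible exception, thus occurs for both exponents, and it does not require the system to thermalize.

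The results have three limits.
First, for quantum spins Eq.\ (\ref{R}) is an assumption.
Reference \onlinecite{OA2} proves uniqueness of the magnetization length at low temperatures, but only a weaker stiffness bound.
Second, the amplitude is held fixed as $L\to\infty$, so it exceeds the thermal amplitude $O(L^{-1/2})$ of a single mode.
The equilibrium spectral function corresponds to the opposite order of limits, and we have not determined it; a nonzero width at fixed $k$ is compatible with our theorems.
Third, the proof uses the charge that the wave carries under the unbroken rotation.
The phonon of a single-component Bose-Einstein condensate carries no such charge, so that case remains open.

\end{document}
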